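\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{f_{\rm in}}

\title[Blow-up for gravitational Bose--Einstein condensation]
{Finite-time blow-up for the kinetic equation of gravitational
Bose--Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

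\begin{document}

\begin{abstract}
We study the Vlasov--Poisson system with the cubic Landau collision
operator, proposed by Levkov, Panin and Tkachev to describe the birth of
Bose stars in dark matter halos. We prove that every smooth solution with
negative energy breaks down in finite time, and that so does every nonzero
smooth solution in a periodic box. No symmetry or initial concentration is
assumed. The lifespan is bounded in terms of mass and energy alone, with
the scaling predicted for the condensation time. For spatially homogeneous
data this scaling is sharp and the solution becomes unbounded. We also rule
out nonzero global strong solutions of the homogeneous wave kinetic Landau
equation for all potentials $-3\le\g\le1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The wave kinetic Landau equation with self-gravity}
Light bosonic dark matter has very large occupation numbers and behaves as
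a random classical wave. On kinetic time scales its phase-space density
$f=f(t,x,v)\ge0$ is expected to solve
\begin{subequations}\label{eq:main}
\begin{equation}
\partial_tf+v\cdot\nabla_xf-\nabla_xU\cdot\nabla_vf=\Q(f),
\qquad f(0)=\fin,\qquad x\in\Omega,\ v\in\R^3 .
\end{equation}
The domain is either $\Omega=\R^3$ (an isolated halo) or
$\Omega=\T^3=\R^3/\mathbb Z^3$ (a periodic box). With
$\varrho=\int f\dd v$, the gravitational potential is given by
\begin{equation}
U=-\frac1{4\pi|x|}*\varrho\ \text{ on }\R^3,\qquad
\Delta U=\varrho-\int_{\T^3}\varrho\dd x,\quad\int_{\T^3}U\dd x=0
\ \text{ on }\T^3 .
\end{equation}
\end{subequations}
The \emph{wave kinetic Landau operator} $\Q$ acts on the velocity variable:
\begin{equation}\label{eq:Q}
\begin{gathered}
\Q(f)(v)=\nabla_v\cdot\int_{\R^3}a(v-w)
\big[f(w)^2\,\nabla f(v)-f(v)^2\,\nabla f(w)\big]\dd w,\\
a(z)=|z|^\g\big(|z|^2\mathrm{Id}-z\otimes z\big).
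\end{gathered}
\end{equation}
Gravitational scattering corresponds to $\g=-3$, and \eqref{eq:main} is
always understood with this value. The physical constants have been set to
one by a choice of units. Solutions independent of $x$ satisfy
\begin{equation}\label{eq:hom}
\partial_tf=\Q(f),\qquad f(0)=\fin,
\end{equation}
an equation that we consider in the wider range $-3\le\g\le1$.

System \eqref{eq:main} was formally derived from the Schr\"odinger--Poisson
equations by Levkov, Panin and Tkachev \cite[Supplement S1]{LPT}. On the
basis of simulations and of the scaling of $\Q$, they predicted that a gas
with density $n$ and typical velocity $\bar v$ condenses, in a box as well
as in a virialized halo, after a time which in our units reads
\begin{equation}\label{eq:tau}
\tau_{\rm gr}=\mathsf b\,\frac{\bar v^{6}}{n^2}.
\end{equation}
The coefficient $\mathsf b$ was found to depend only weakly on the initial
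distribution. In kinetic theory the onset of condensation appears as a
singularity of the density \cite{ST,EV1}. The mathematical problem is
therefore to decide whether
\begin{enumerate}[1)]
\item solutions of \eqref{eq:main} become singular in finite time, and for
which data;
\item the time of the singularity is controlled by \eqref{eq:tau},
whatever the shape of the data.
\end{enumerate}
We answer both questions for bound halos and for the periodic box.

\subsection{Notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$ and $s_+=\max(s,0)$, and $B_r$ is the
closed ball of radius $r$ centred at the origin. For $f=f(v)\ge0$ we set
$$
\varrho=\int f\dd v,\qquad e=\int f|v|^2\dd v,\qquad
\Theta=\frac1{3\varrho}\int f\,|v-u|^2\dd v,\quad
u=\frac1\varrho\int fv\dd v .
$$
For $f=f(x,v)$ these are functions of $x$, and the mass and the total
energy are
$$
M=\int_\Omega\varrho\dd x,\qquad E=K-W,\qquad
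K=\frac12\int_\Omega e\dd x,\qquad W=\frac12\int_\Omega|\nabla U|^2\dd x .
$$
Let $\mu=(1+|x|^2+|v|^2)^{1/2}$ if $\Omega=\R^3$, and $\mu=\la v\ra$
otherwise. The space $H^k_m$ has norm
$$
\|f\|_{k,m}^2=\sum_{|\alpha|\le k}\|\mu^m\partial^\alpha f\|_{L^2}^2,
$$
and $\mathscr S=\bigcap_{k,m}H^k_m$ is the Schwartz class. A \emph{smooth
solution} is a nonnegative solution in $C^1([0,T);\mathscr S)$.

A \emph{strong solution} of \eqref{eq:hom} on $[0,T]$ is a nonnegative
distributional solution whose mass, momentum and kinetic energy are finite
and constant in time, and such that
\begin{equation}\label{eq:strong}
f\in L^\infty(0,T;L^4)\cap L^2(0,T;H^1),\qquad
\la v\ra^{1+\g_+/2}f\in L^\infty(0,T;L^2).
\end{equation}
Unless otherwise stated, $c$ and $C$ are positive absolute constants.

\subsection{Main results and related literature}
Besides \cite{LPT}, the physics of \eqref{eq:main} is discussed in
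\cite{SLN,Ch,DLPT}. The mathematical study of \eqref{eq:Q} is recent.
Duong and He \cite{DH} obtained it as the small-angle limit of the
four-wave collision operator. He \cite{He} proved local existence for
\eqref{eq:hom} when $0\le\g\le1$, with uniqueness for more regular data.
To our knowledge it was not known whether these solutions are global, and
for $\g=-3$ neither an existence theorem nor a blow-up theorem was
available, even for isotropic homogeneous data.

Singularities are known for related models. The closest results are those
of Escobedo and Vel\'azquez on the Nordheim equation \cite{EV1} and on the
wave kinetic equation of the cubic Schr\"odinger equation \cite{EV2}, and
those of Lu \cite{Lu} on condensation. They concern short-range
interactions and solutions which are homogeneous and isotropic. Toscani
\cite{To} proved blow-up for a bosonic Fokker--Planck equation. For
inhomogeneous equations with quadratic collision operators, singularities
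are obtained in \cite{BCGJVY} (very hard potentials) and in \cite{JK}
(isotropic Landau operator coupled to the Poisson equation).

Our first theorem concerns the full system.

\begin{theo}\label{theo:main}
Let $\fin\in\mathscr S(\Omega\times\R^3)$ be nonnegative, with mass $M>0$
and total energy $E$. Then \eqref{eq:main} has a unique maximal smooth
solution $f$, and its lifespan $T_*$ satisfies the following bounds.
\begin{enumerate}[(a)]
\item \textnormal{\textbf{(Bound halos)}} If $\Omega=\R^3$ and $E<0$, then
\begin{equation}\label{eq:halo}
T_*\le C\,\frac{M^7}{|E|^3}.
\end{equation}
\item \textnormal{\textbf{(Periodic box)}} If $\Omega=\T^3$, then
\begin{equation}\label{eq:box}
T_*\le C\,\frac{(E_++M^2)^3}{M^5}.
\end{equation}
\end{enumerate}
In both cases $\|f(t)\|_{10,8}\to\infty$ as $t\uparrow T_*$.
\end{theo}

A virialized halo has $W=2K$, hence negative energy. Its typical velocity,
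radius and density are $\bar v^2\sim|E|/M$, $M^2/|E|$ and
$n\sim|E|^3/M^5$, so that $\bar v^6/n^2\sim M^7/|E|^3$. Thus
\eqref{eq:halo} is the prediction \eqref{eq:tau}, as an upper bound. The
same is true of \eqref{eq:box} when $E\ge M^2$, with $\bar v^2\sim E/M$
and $n=M$. In the homogeneous case we also obtain a lower bound, and we
identify the quantity that diverges.

\begin{theo}\label{theo:hom}
Let $\g=-3$, and let $\fin\in\mathscr S(\R^3)$ be nonnegative, with mass
$\varrho>0$ and temperature $\Theta$. The maximal smooth solution of
\eqref{eq:hom} satisfies
\begin{equation}\label{eq:two}
\frac1{16\pi\|\fin\|_{L^\infty}^2}\le T_*\le C\,\frac{\Theta^3}{\varrho^2},
\end{equation}
and
$$
\|f(t)\|_{L^\infty}\ge\frac1{\sqrt{16\pi(T_*-t)}}
\qquad\text{for all }t\in[0,T_*).
$$
\end{theo}

For Maxwellian data the left side of \eqref{eq:two} equals
$\frac{\pi^2}2\Theta^3/\varrho^2$, so the upper bound is optimal up to the
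value of $C$. Our last theorem shows that the phenomenon is neither
specific to $\g=-3$ nor to very smooth solutions.

\begin{theo}\label{theo:gamma}
Let $-3\le\g\le1$, and let $f$ be a strong solution of \eqref{eq:hom} on
$[0,T]$ with mass $\varrho>0$ and temperature $\Theta$.
\begin{enumerate}[(a)]
\item \textnormal{\textbf{(Soft and Maxwellian potentials)}} If $\g\le0$,
then $T\le C\,\Theta^{\frac{3-\g}2}\varrho^{-2}$.
\item \textnormal{\textbf{(Hard potentials)}} If $\g>0$, then $T$ is
bounded by a finite constant depending only on $\g$ and $\fin$.
\end{enumerate}
In particular, the only global strong solution is zero.
\end{theo}

For $0\le\g\le1$ and Schwartz data, the local solutions of
\cite[Theorem 1.1]{He} satisfy \eqref{eq:strong} on a short time interval.
None of the nonzero ones can be continued for all times in this class.

We do not describe the profile of the singularity, and we do not prove that
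a Dirac mass is formed. In the inhomogeneous case we prove the divergence
of a Sobolev norm, and leave open that of $\|f(t)\|_{L^\infty}$.

\subsection{Link with the classical Landau equation and strategy of proof}
Removing the two squares in \eqref{eq:Q} gives the classical Landau
operator, for which homogeneous solutions do not blow up \cite{GS}. Both
operators are the sum of a diffusion term and of a drift term that
concentrates mass. In the classical equation the two balance at
Maxwellians. Here the formal equilibria are the Rayleigh--Jeans
distributions $1/(\alpha+\beta|v-u|^2)$, which have infinite mass, and the
formal entropy $\int\log f\dd v$ is $-\infty$ for every integrable $f$. We
use neither. The proof has three steps.

\begin{enumerate}[i)]
\item We follow a concave functional $\Psi_\lambda$, comparable to
$\int\min(f/\lambda,1)$, for a \emph{small} level $\lambda$.
\end{enumerate}
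It is bounded by the mass divided by $\lambda$. Diffusion increases it, and
when $\g=-3$ the drift decreases it at a rate at most
$\frac{8\pi}3\lambda\varrho$.

\begin{enumerate}[i)]\setcounter{enumi}{1}
\item We bound the effect of the diffusion from below in terms of
$\varrho$, $e$ and $\lambda$ only.
\end{enumerate}
This is the main point (Proposition \ref{prop:P}); for $\g=-3$ the bound is
$c\varrho^2(\lambda/e)^{3/5}$. The usual ellipticity estimates
\cite{DV,He} need a bound on an entropy or on an $L^2$-norm, which is not
available near a singularity. We use instead that a particle with velocity
$w$ diffuses the others along spheres centred at $w$, and that a function
cannot be nearly radial about many points at once. Recovering a gradient
from the cross products $(v-w)\times\nabla$ is an idea found in
Desvillettes' entropy dissipation estimate \cite{De}. We combine it with
an anisotropic Sobolev inequality, whose affine invariance makes the
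estimate insensitive to concentration on points, lines or planes.

\begin{enumerate}[i)]\setcounter{enumi}{2}
\item We integrate in $x$.
\end{enumerate}
The Vlasov flow leaves $\Psi_\lambda$ unchanged, and the energy constraint
keeps $\int\varrho^2e^{-3/5}\dd x$ away from zero. Since
$\lambda^{3/5}\gg\lambda$, the bounded quantity $\Psi_\lambda$ then grows
linearly in time for as long as the solution is smooth.

\subsection{Organization of the paper}
Section \ref{sec:level} contains steps i) and ii). Theorem
\ref{theo:gamma} is proved in Section \ref{sec:hom}, Theorem
\ref{theo:main} in Section \ref{sec:grav} and Theorem \ref{theo:hom} in
Section \ref{sec:sup}. Local well-posedness for \eqref{eq:main} is
established in Appendix \ref{app}.

\section{Diffusion below a fixed level}\label{sec:level}

In this section $f$ does not depend on $x$, and $-3\le\g\le1$.

\subsection{General properties of the collision operator}
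Since $\nabla\cdot a=-2|z|^\g z$, we have
\begin{equation}\label{eq:div}
\Q(f)=\nabla\cdot\big(\A[f^2]\nabla f-f^2\bm b[f]\big),\qquad
\A[g]=a*g,\qquad\bm b[g]=-2\,(|z|^\g z)*g .
\end{equation}
We put $\bm c[g]=-\nabla\cdot\bm b[g]$, that is,
$$
\bm c[g]=2(3+\g)\,|z|^\g*g\quad\text{if }\g>-3,\qquad
\bm c[g]=8\pi g\quad\text{if }\g=-3 .
$$
The bracket in \eqref{eq:Q} is antisymmetric in $(v,w)$, while $a$ is even
and $a(z)z=0$. Hence $\int\Q(f)\,(1,v,|v|^2)\dd v=0$ for
$f\in\mathscr S$. Note also that
$a(z)\xi\cdot\xi=|z|^\g|z\times\xi|^2$.

We shall use several times the following consequence of the bathtub
principle: if $0\le\phi\le1$, $0\le s<3$ and $w\in\R^3$, then
\begin{equation}\label{eq:bath}
\int\frac{\phi(v)}{|v-w|^{s}}\dd v\le
\frac{4\pi}{3-s}\Big(\frac3{4\pi}\int\phi\dd v\Big)^{1-\frac s3}.
\end{equation}

\subsection{Evolution of the truncated mass}
For $\lambda>0$, let $\psi$ be the concave $C^{1,1}$ function on
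$[0,\infty)$ with $\psi(0)=0$ and
$\psi'(s)=\lambda^{-1}(1-s/\lambda)_+$. We set
$$
q=\min\Big(\frac f\lambda,1\Big),\qquad
\Psi_\lambda[f]=\int\psi(f)\dd v=\int\Big(q-\frac{q^2}2\Big)\dd v .
$$
Splitting the integral of $q$ at $|v|=(e/\lambda)^{1/5}$, we see that
\begin{equation}\label{eq:intq}
0\le\Psi_\lambda[f]\le\int q\dd v\le
\min\Big\{\frac\varrho\lambda,\ C\Big(\frac e\lambda\Big)^{3/5}\Big\}.
\end{equation}
The contributions of the diffusion and of the drift are
$$
\PP_\lambda[f]=\int\A[f^2]\nabla q\cdot\nabla q\dd v,\qquad
\RR_\lambda[f]=\frac\lambda3\int q^3\,\bm c[f]\dd v .
$$

\begin{lem}[\textit{\textbf{Drift estimate}}]\label{lem:R}
Let $f\ge0$ have finite $\varrho$ and $e$, and put $V=\int q^6\dd v$. Then
$$
\RR_\lambda[f]\le C\lambda\varrho\Big(\frac e\lambda\Big)^{\frac{3+\g}5}
\ \text{ if }\g\le0,\qquad
\RR_\lambda[f]\le C(\varrho+e)^{\frac85}(\lambda V)^{\frac25}
\ \text{ if }\g>0 .
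$$
\end{lem}

\begin{proof}
If $\g=-3$, then $\RR_\lambda[f]\le\frac{8\pi}3\lambda\varrho$. If
$-3<\g\le0$, \eqref{eq:bath} and \eqref{eq:intq} give
$(3+\g)\int q^3|v-w|^\g\dd v\le C(e/\lambda)^{(3+\g)/5}$, and we integrate
against $f(w)$. If $0<\g\le1$, then
$\bm c[f]\le8(\varrho+e)\la v\ra^\g$, and by H\"older's inequality
$$
\int q^3\la v\ra^\g\dd v\le
V^{\frac25}\Big(\int q\,\la v\ra^{\frac{5\g}3}\dd v\Big)^{\frac35}
\le V^{\frac25}\Big(\frac{\varrho+e}\lambda\Big)^{\frac35}.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:evol}
For every nonnegative $f\in\mathscr S(\R^3)$,
\begin{equation}\label{eq:inst}
\int\psi'(f)\,\Q(f)\dd v=\PP_\lambda[f]-\RR_\lambda[f].
\end{equation}
For every strong solution of \eqref{eq:hom} on $[0,T]$ and every
$t\in[0,T]$,
\begin{equation}\label{eq:evol}
\Psi_\lambda[f(t)]=\Psi_\lambda[\fin]+
\int_0^t\big(\PP_\lambda[f(s)]-\RR_\lambda[f(s)]\big)\dd s .
\end{equation}
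\end{lem}

\begin{proof}
We have $\nabla\psi'(f)=-\lambda^{-1}\nabla q$, and $f=\lambda q$ wherever
$\nabla q\neq0$. By \eqref{eq:div}, the left side of \eqref{eq:inst} is
therefore $\PP_\lambda[f]-\frac\lambda3\int\nabla(q^3)\cdot\bm b[f]\dd v$.
Another integration by parts gives \eqref{eq:inst}.

For a strong solution, $\A[f^2]$ and $\bm b[f]$ are locally bounded
uniformly in time, because $|z|^{-1}\in L^2_{\rm loc}$,
$|z|^{-2}\in L^{4/3}_{\rm loc}$ and $f\in L^\infty_tL^4$. So the flux in
\eqref{eq:div} lies in $L^2_tL^2_{\rm loc}$. It follows that
$f\in C([0,T];L^2_{\rm loc})$ and that the chain rule holds with test
function $\psi'(f)\chi_n$. Here $\chi_n(v)=\chi(v/n)$, where $\chi$ is
smooth, radial, nonincreasing, equal to $1$ on $B_1$ and supported in
$B_2$. The same computation yields
\begin{multline*}
\ddt\int\psi(f)\chi_n\dd v=\int\chi_n\Big(\A[f^2]\nabla q\cdot\nabla q
-\frac\lambda3q^3\bm c[f]\Big)\dd v\\
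+\int\psi(f)\,\nabla\cdot\big(\A[f^2]\nabla\chi_n\big)\dd v
+\int\Big(\psi'(f)f^2+\frac\lambda3q^3\Big)\bm b[f]\cdot\nabla\chi_n\dd v .
\end{multline*}
With $z=v-w$, the last two integrals are bounded by a constant depending on
$\lambda$ times
$$
\iint_{n\le|v|\le2n}q(v)\Big[f(w)^2\,\frac{|z|^{\g+2}}{n^2}
+\big(f(w)^2+f(w)\big)\frac{|z|^{\g+1}}n\Big]\dd v\dd w .
$$
The region $|z|\le1$ contributes $O(1/n)$, since $q\le1$. On $|z|>1$ we use
$|z|\le Cn\la w\ra$, \eqref{eq:strong} and
$\int_{|v|\ge n}q\dd v\le e/(\lambda n^2)$, and find $O(n^{\g_+-2})$. Both
bounds are uniform in time. We integrate in time and let $n\to\infty$,
using monotone convergence in the remaining terms. The term
$\RR_\lambda[f]$ is bounded by Lemma \ref{lem:R}.
\end{proof}

\subsection{An anisotropic Sobolev inequality}
The next lemma is a variant of the affine Sobolev inequality of Zhang
\cite{Zh}. As no sharp constant is needed, it has a short proof.

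\begin{lem}\label{lem:aff}
Let $\phi\in W^{1,1}(\R^3)$ be nonzero, and define
$N(h)=\int|h\times\nabla\phi|\dd v$ for $h\in\R^3$. For every set $Z$ of
finite measure and every $w_0\in\R^3$,
$$
\int_Z\frac{\dd w}{N(w-w_0)^2}\le C\,\frac{|Z|^{1/3}}{\|\phi\|_{L^{3/2}}^2}.
$$
\end{lem}

\begin{proof}
In any orthonormal basis $(\xi_1,\xi_2,\xi_3)$ we have
$N(\xi_i)\ge\|\partial_j\phi\|_{L^1}$ for $j\ne i$. The
Gagliardo--Nirenberg inequality then gives
\begin{equation}\label{eq:GN}
\|\phi\|_{L^{3/2}}^3\le\prod_{j=1}^3\|\partial_j\phi\|_{L^1}
\le N(\xi_1)N(\xi_2)N(\xi_3).
\end{equation}
In particular the seminorm $N$ is a norm. By John's ellipsoid theorem there
are an orthonormal basis and numbers $d_i>0$ such that
$|Dh|\le N(h)\le\sqrt3\,|Dh|$, where $D=\operatorname{diag}(d_1,d_2,d_3)$.
Applying \eqref{eq:GN} in this basis, we get
$\det D\ge3^{-3/2}\|\phi\|_{L^{3/2}}^3$. The change of variables
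$y=D(w-w_0)$ and \eqref{eq:bath} with $s=2$ give
$$
\int_Z\frac{\dd w}{N(w-w_0)^2}\le
\frac{C\,(|Z|\det D)^{1/3}}{\det D},
$$
and the result follows.
\end{proof}

\subsection{Lower bound for the diffusion term}

\begin{prop}[\textit{\textbf{Diffusion estimate}}]\label{prop:P}
Let $f\in H^1(\R^3)$ be nonnegative, with $\varrho>0$ and $e<\infty$.
Assume that
\begin{equation}\label{eq:lam}
0<\lambda\le\e_0\,\varrho^{5/2}e^{-3/2},\qquad\e_0=\tfrac1{150},
\end{equation}
and put $V=\int q^6\dd v$. There is an absolute constant $c_0>0$ such that
$$
\PP_\lambda[f]\ge c_0\,\varrho^2\Big(\frac e\lambda\Big)^{\g/5}
\ \text{ if }\g\le0,\qquad
\PP_\lambda[f]\ge c_0\,\varrho^2\,V^{\g/3}\ \text{ if }\g>0 .
$$
\end{prop}

\begin{proof}
We may assume $\PP_\lambda[f]<\infty$. Put $\ell=(e/\varrho)^{1/2}$, so
that \eqref{eq:lam} reads $\lambda\le\e_0\varrho\ell^{-3}$, and let
$$
Z=B_{2\ell}\cap\{f\ge\lambda\}.
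$$
The mass outside $B_{2\ell}$ is at most $\varrho/4$, and
$\lambda|B_{2\ell}|\le\frac{32\pi}3\e_0\varrho\le\varrho/4$. Hence
$\int_Zf\ge\varrho/2$. By Fubini's theorem,
$$
\PP_\lambda[f]=\int f(w)^2\,\I(w)\dd w,\qquad
\I(w)=\int|v-w|^\g\,|(v-w)\times\nabla q(v)|^2\dd v .
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\frac{\varrho^2}4\le\PP_\lambda[f]\int_Z\frac{\dd w}{\I(w)} .
\end{equation}
It remains to bound the last integral. In both cases we rely on the
identity
\begin{equation}\label{eq:twopt}
(w-w_0)\times\xi=(v-w_0)\times\xi-(v-w)\times\xi .
\end{equation}

\smallskip\noindent\emph{The case $0<\g\le1$.}
By Fatou's lemma $\I$ is lower semicontinuous. Let $w_0$ be a minimum point
of $\I$ on $B_{2\ell}$, and let $N$ be the norm associated with
$\phi=q^4\in W^{1,1}$. For every $w$, the Cauchy--Schwarz inequality and
\eqref{eq:bath} give
$$
\int|(v-w)\times\nabla\phi|\dd v\le
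4\Big(\int\frac{q^6\dd v}{|v-w|^\g}\Big)^{\frac12}\I(w)^{\frac12}
\le C\,V^{\frac12-\frac\g6}\,\I(w)^{\frac12}.
$$
By \eqref{eq:twopt} and the choice of $w_0$, we deduce that
$N(w-w_0)^2\le CV^{1-\g/3}\,\I(w)$ on $B_{2\ell}$. Since $q=1$ on $Z$, we
have $|Z|\le V$. Moreover $\|\phi\|_{L^{3/2}}=V^{2/3}$. Lemma
\ref{lem:aff} yields
$$
\int_Z\frac{\dd w}{\I(w)}\le C\,V^{1-\frac\g3}\,V^{\frac13}\,V^{-\frac43}
=C\,V^{-\frac\g3},
$$
and \eqref{eq:CS} concludes.

\smallskip\noindent\emph{The case $-3\le\g\le0$.}
The weight $|v-w|^\g$ may now vanish at infinity, so we have to localize.
Put $R=2(e/\lambda)^{1/5}$. By \eqref{eq:lam}, $R\ge4\ell$. Let
$g=(2q-1)_+$, so that $g=1$ on $Z$, $g=0$ on $\{f\le\lambda/2\}$ and
$\nabla g=2\nabla q\,\mathbf 1_{\{q>1/2\}}$. Define
$$
\I_0(w)=\int_{B_{3R}}|(v-w)\times\nabla g|^2\dd v .
$$
For $w\in B_{2\ell}$ and $v\in B_{3R}$ we have $|v-w|\le4R$, whence
\begin{equation}\label{eq:II0}
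\I(w)\ge\tfrac14(4R)^\g\,\I_0(w),\qquad w\in B_{2\ell}.
\end{equation}
Let $w_0$ be a minimum point of the polynomial $\I_0$ on $B_{2\ell}$.

We construct a cut-off whose cost is paid by $\I_0(w_0)$. The spheres
$|v-w_0|=r$ with $R\le r\le2R$ lie in $\{R/2\le|v|\le3R\}$, and by
Chebyshev's inequality
$$
\big|\{g>0\}\cap\{|v|\ge R/2\}\big|\le\frac{8e}{\lambda R^2}=\frac{R^3}4 .
$$
Let $J$ be the set of $r\in[R,2R]$ such that $g$ vanishes on at least half
of the sphere $|v-w_0|=r$. On each of the other spheres, $\{g>0\}$ has
area at least $2\pi R^2$. Therefore $|J|\ge R-R/(8\pi)\ge R/2$.

If $G\in H^1(\Sp^2)$ vanishes on half of the sphere and has mean $\bar G$,
then $4\pi\bar G^2\le\frac12\int G^2$. Combined with the Poincar\'e
inequality $\int(G-\bar G)^2\le\frac12\int|\nabla_\sigma G|^2$, this gives
$\int G^2\le\int|\nabla_\sigma G|^2$. We apply it to
$G(\sigma)=g(w_0+r\sigma)$, for which
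$|\nabla_\sigma G|=|(v-w_0)\times\nabla g|$, and integrate over $r\in J$:
\begin{equation}\label{eq:shell}
\int_{\{|v-w_0|\in J\}}g^2\dd v\le\I_0(w_0).
\end{equation}
Now set
$$
\zeta(v)=\frac{\big|J\cap(|v-w_0|,\infty)\big|}{|J|},\qquad
\tilde g=\zeta g .
$$
The function $\zeta$ is Lipschitz, equals $1$ for $|v-w_0|\le R$, vanishes
for $|v-w_0|\ge2R$, and satisfies
$|\nabla\zeta|\le\frac2R\mathbf 1_{\{|v-w_0|\in J\}}$ almost everywhere. In
particular $\tilde g=1$ on $Z$, and $\tilde g$ is supported in $B_{3R}$.
Let $w\in B_{2\ell}$ and $h=w-w_0$, so that $|h|\le R$. By
\eqref{eq:twopt} and \eqref{eq:shell},
$$
\|h\times\nabla\tilde g\|_{L^2}\le
\I_0(w)^{\frac12}+\I_0(w_0)^{\frac12}+\frac{2|h|}R\,\I_0(w_0)^{\frac12}
\le4\,\I_0(w)^{\frac12}.
$$
Let $N$ be the norm associated with $\phi=\tilde g^4$. Then
$N(h)\le16\|\tilde g\|_{L^6}^3\I_0(w)^{1/2}$, while
$\|\phi\|_{L^{3/2}}=\|\tilde g\|_{L^6}^4$ and
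$|Z|\le\|\tilde g\|_{L^6}^6$. Lemma \ref{lem:aff} yields
$$
\int_Z\frac{\dd w}{\I_0(w)}\le
C\,\|\tilde g\|_{L^6}^{6}\,|Z|^{\frac13}\,\|\tilde g\|_{L^6}^{-8}\le C .
$$
Together with \eqref{eq:II0} and \eqref{eq:CS}, this gives
$\PP_\lambda[f]\ge c\varrho^2R^\g$, which is the claim.
\end{proof}

\section{Lifespan of homogeneous solutions}\label{sec:hom}

\begin{proof}[Proof of Theorem \ref{theo:gamma}]
Equation \eqref{eq:hom} commutes with translations in $v$, so we may assume
that the momentum is zero. Then $\varrho$ and $e=3\varrho\Theta$ are
constant in time. Put $\ell=(3\Theta)^{1/2}$. Proposition \ref{prop:P}
applies to $f(t)$ for almost every $t$.

(a) Take $\lambda=\e\varrho\ell^{-3}$ with $\e\le\e_0$. Then
$(e/\lambda)^{1/5}=\e^{-1/5}\ell$. Proposition \ref{prop:P} and Lemma
\ref{lem:R} give
$$
\PP_\lambda[f]-\RR_\lambda[f]\ge
\e^{-\g/5}\,\varrho^2\ell^\g\,\big(c_0-C\e^{2/5}\big).
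$$
We fix an absolute $\e$ for which the bracket is at least $c_0/2$. By
\eqref{eq:evol} and \eqref{eq:intq},
$$
c\,\varrho^2\ell^\g\,T\le\Psi_\lambda[f(T)]\le\frac\varrho\lambda
=\frac{\ell^3}\e ,
$$
which is the stated bound.

(b) Here constants may depend on $\varrho$ and $e$. Let
$V(t)=\int q(t)^6\dd v$. By \eqref{eq:intq}, $V\le C\lambda^{-3/5}$. Since
$\frac25-\frac\g3>0$, Lemma \ref{lem:R} gives
$$
\RR_\lambda[f]\le C\lambda^{\frac25}\,V^{\frac25-\frac\g3}\,V^{\frac\g3}
\le C\lambda^{\frac4{25}+\frac\g5}\,V^{\frac\g3}.
$$
By Proposition \ref{prop:P}, we can fix $\lambda$ so small that
\begin{equation}\label{eq:hard}
\PP_\lambda[f(t)]-\RR_\lambda[f(t)]\ge
\tfrac12c_0\,\varrho^2\,V(t)^{\g/3}\qquad\text{for a.e. }t .
\end{equation}
In particular $\Psi_\lambda[f(t)]\ge\Psi_0:=\Psi_\lambda[\fin]>0$. For
every $L>0$ we deduce that
$$
\Psi_0\le\int q(t)\dd v\le|B_L|^{5/6}\,V(t)^{1/6}+\frac e{\lambda L^2}.
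$$
Choosing $L^2=2e/(\lambda\Psi_0)$, we obtain
$V(t)\ge V_0:=(\Psi_0/2)^6|B_L|^{-5}$. Finally \eqref{eq:evol},
\eqref{eq:hard} and \eqref{eq:intq} give
$\frac12c_0\varrho^2V_0^{\g/3}\,T\le\varrho/\lambda$.
\end{proof}

\section{Adding transport and gravity}\label{sec:grav}

From now on $\g=-3$. Proposition \ref{prop:lwp} provides the maximal smooth
solution $f$ of \eqref{eq:main} on $[0,T_*)$. It also shows that
$\|f(t)\|_{10,8}\to\infty$ if $T_*$ is finite, so only the bounds on $T_*$
remain to be proved.

\subsection{A criterion for breakdown}
With $j=\int fv\dd v$, the conservation laws of $\Q$ give
$\partial_t\varrho+\nabla\cdot j=0$ and
$$
K'=-\int_\Omega j\cdot\nabla U\dd x=-\int_\Omega U\,\partial_t\varrho\dd x=W'.
$$
Hence $M$ and $E$ are constant. Define
$$
\Sigma(t)=\int_\Omega\varrho(t,x)^2\,e(t,x)^{-3/5}\dd x,
$$
the integrand being zero where $\varrho=0$.

\begin{prop}\label{prop:crit}
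If $\Sigma(t)\ge\sigma M$ on $[0,T_*)$ for some $\sigma>0$, then
$T_*\le C\sigma^{-5}$.
\end{prop}

\begin{proof}
There is an absolute constant $C_1$ such that, for all $(t,x)$ and
\emph{all} $\lambda>0$,
\begin{equation}\label{eq:pointwise}
\PP_\lambda[f(t,x,\cdot)]-\RR_\lambda[f(t,x,\cdot)]\ge
c_0\,\lambda^{3/5}\varrho^2e^{-3/5}-C_1\lambda\varrho .
\end{equation}
Indeed, $\RR_\lambda\le\frac{8\pi}3\lambda\varrho$. If \eqref{eq:lam}
holds at $(t,x)$, we apply Proposition \ref{prop:P}. If it fails, then
$\lambda^{3/5}\varrho^2e^{-3/5}\le\e_0^{-2/5}\lambda\varrho$, and we only
use $\PP_\lambda\ge0$.

Let $\Psi(t)=\iint\psi(f)\dd x\dd v$, so that $0\le\Psi\le M/\lambda$. The
field $(v,-\nabla U)$ is divergence free in $(x,v)$, so the transport
terms do not contribute to $\Psi'$. By \eqref{eq:inst} and
\eqref{eq:pointwise},
$$
\Psi'(t)\ge c_0\lambda^{3/5}\,\Sigma(t)-C_1\lambda M
\ge M\big(c_0\sigma\lambda^{3/5}-C_1\lambda\big).
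$$
The choice $\lambda=(c_0\sigma/2C_1)^{5/2}$ gives $\Psi'\ge C_1\lambda M$.
Therefore $T_*\le1/(C_1\lambda^2)$.
\end{proof}

\subsection{Halos and boxes -- Proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $X=\|\varrho(t)\|_{L^{5/4}(\Omega)}$. Since
$\varrho^{5/4}=(\varrho^2e^{-3/5})^{5/8}e^{3/8}$, H\"older's inequality
gives
\begin{equation}\label{eq:Sigma}
\Sigma\ge X^2\,(2K)^{-3/5}.
\end{equation}
On both domains
$\int|\nabla U|^2=-\int\varrho U\le C\|\varrho\|_{L^{6/5}}\|\nabla U\|_{L^2}$
by Sobolev's inequality. Interpolating between $L^1$ and $L^{5/4}$, we get
\begin{equation}\label{eq:W}
W\le C\|\varrho\|_{L^{6/5}}^2\le C\,M^{1/3}X^{5/3}.
\end{equation}

(a) If $E<0$, then $W=K+|E|\ge2\sqrt{K|E|}$. By \eqref{eq:W},
$X^2\ge c\,(K|E|)^{3/5}M^{-2/5}$. Inserting this in \eqref{eq:Sigma}, the
kinetic energy cancels:
$$
\Sigma(t)\ge c\,|E|^{3/5}M^{-2/5}.
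$$
Proposition \ref{prop:crit} with $\sigma=c|E|^{3/5}M^{-7/5}$ gives
\eqref{eq:halo}.

(b) On $\T^3$ we have $X\ge M$. By \eqref{eq:W},
$$
\frac K{X^{10/3}}\le\frac{E_++CM^{1/3}X^{5/3}}{X^{10/3}}
\le C\,\frac{E_++M^2}{M^{10/3}} .
$$
Hence \eqref{eq:Sigma} gives $\Sigma(t)\ge cM^2(E_++M^2)^{-3/5}$, and
\eqref{eq:box} follows from Proposition \ref{prop:crit}.
\end{proof}

\section{Blow-up of the supremum norm}\label{sec:sup}

Let $\fin\in\mathscr S(\R^3)$ be nonnegative and nonzero. We regard it as
a datum on $\T^3\times\R^3$. By uniqueness, the solution given by
Proposition \ref{prop:lwp} is independent of $x$. It is the maximal smooth
solution of \eqref{eq:hom}.

\subsection{A continuation criterion}

\begin{lem}\label{lem:cont}
If $T_*<\infty$, then $f$ is unbounded on $[0,T_*)\times\R^3$.
\end{lem}

\begin{proof}
Suppose that $f\le L$. In this proof constants may depend on $L$, $\fin$,
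$T_*$ and the indices $k,m$. Write $\mathsf A=\A[f^2]$ and
$\bm b=\bm b[f]$. As $f$ is bounded in $L^1\cap L^\infty$, the
coefficients $\mathsf A$, $\nabla\mathsf A$ and $\bm b$ are bounded.

Ellipticity follows by the usual argument \cite{DV}. Let $|\xi|=1$ and
$\ell=(e/\varrho)^{1/2}$. The points of $B_{2\ell}$ within distance $\eta$
of the line $v+\R\xi$ carry a mass at most $4\pi\ell\eta^2L$, and we
choose $\eta$ to make this equal to $\varrho/4$. The rest of $B_{2\ell}$
carries a mass at least $\varrho/2$, and there
$|(v-w)\times\xi|\ge\eta$. Hence
$$
\mathsf A(v)\xi\cdot\xi\ge\frac{\eta^2}{(|v|+2\ell)^3}\,
\frac{\varrho^2}{4|B_{2\ell}|}\ge c\la v\ra^{-3}.
$$
We prove by induction on $k\ge0$ that
\begin{equation}\label{eq:ind}
f\in L^\infty(0,T_*;H^k_m)\cap L^2(0,T_*;H^{k+1}_m)
\qquad\text{for all }m\ge0 .
\end{equation}
For $k=0$ we test the equation with $\la v\ra^{2m}f$. The drift term is
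$$
\int\nabla(\la v\ra^{2m}f)\cdot f^2\bm b
=\frac{8\pi}3\int\la v\ra^{2m}f^4
+\frac23\int f^3\,\bm b\cdot\nabla\la v\ra^{2m}\le C\|f\|_{0,m}^2 .
$$
Thus
$\ddt\|f\|_{0,m}^2+c\|\la v\ra^{m-3/2}\nabla f\|_{L^2}^2\le C\|f\|_{0,m}^2$,
and \eqref{eq:ind} follows.

Let $|\alpha|=k\ge1$, and assume \eqref{eq:ind} at order $k-1$. We have
$\partial_t\partial^\alpha f=
\nabla\cdot(\mathsf A\nabla\partial^\alpha f+G_\alpha)$, where
$$
G_\alpha=\sum_{0<\beta\le\alpha}\binom\alpha\beta
\partial^\beta\mathsf A\,\nabla\partial^{\alpha-\beta}f
-\sum_{\beta\le\alpha}\binom\alpha\beta
\partial^\beta\bm b\;\partial^{\alpha-\beta}(f^2).
$$
Testing with $\la v\ra^{2m}\partial^\alpha f$ gives
\begin{equation}\label{eq:Hk}
\ddt\|\partial^\alpha f\|_{0,m}^2
+c\|\la v\ra^{m-3/2}\nabla\partial^\alpha f\|_{L^2}^2
\le C\|f\|_{k,m}^2+C\|G_\alpha\|_{0,m+3/2}^2 .
\end{equation}
We claim that $\|G_\alpha\|_{0,m}\le C\|f\|_{k,m}$ for every $m$. Moser's
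product estimate, applied on unit cubes, gives
$\|f^2\|_{i,m}\le CL\|f\|_{i,m}$ for all $i$. By the
Hardy--Littlewood--Sobolev inequality, convolution with $|z|^{-2}$ maps
$L^2$ into $L^6$. So, for $|\beta|\ge1$,
$$
\|\partial^\beta\mathsf A\|_{L^6}\le C\|f\|_{|\beta|-1,0},\qquad
\|\partial^\beta\bm b\|_{L^6}\le C\|f\|_{|\beta|,0}.
$$
There are three kinds of terms in $G_\alpha$.
\begin{enumerate}[--]
\item Those containing $\nabla\mathsf A$ or $\bm b$ have a bounded
coefficient.
\item In those containing $\partial^\beta\mathsf A$ with $|\beta|\ge2$, or
$\partial^\beta\bm b$ with $1\le|\beta|\le k-1$, the coefficient is
bounded in $L^6$ by the induction hypothesis. The other factor has order
at most $k-1$, so its weighted $L^3$-norm is at most $C\|f\|_{k,m}$.
\item The last one is $f^2\partial^\alpha\bm b$. Here
$\|\partial^\alpha\bm b\|_{L^6}\le C\|f\|_{k,0}$, and $\la v\ra^mf^2$ is
bounded in $L^3$ by the case $k=0$.
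\end{enumerate}
This proves the claim. By the induction hypothesis the right side of
\eqref{eq:Hk} is integrable in time, which gives \eqref{eq:ind} at order
$k$. For $k=10$ and $m=8$ this contradicts Proposition \ref{prop:lwp}.
\end{proof}

\subsection{The rate -- Proof of Theorem \ref{theo:hom}}

\begin{proof}[Proof of Theorem \ref{theo:hom}]
On each compact subinterval of $[0,T_*)$, $f$ is a strong solution.
Theorem \ref{theo:gamma} gives the upper bound in \eqref{eq:two}. In
non-divergence form,
\begin{equation}\label{eq:nondiv}
\Q(f)=\A[f^2]:\nabla^2f+\big(\bm b[f^2]-2f\bm b[f]\big)\cdot\nabla f
+8\pi f^3 .
\end{equation}
Evaluating at a maximum point, we see that the locally Lipschitz function
$y(t)=\|f(t)\|_{L^\infty}$ satisfies $y'\le8\pi y^3$ almost everywhere.
Hence $y(t)^{-2}\le y(s)^{-2}+16\pi(s-t)$ for $t<s<T_*$. By Lemma
\ref{lem:cont}, $y(s)\to\infty$ along a sequence $s\uparrow T_*$.
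Therefore $y(t)^{-2}\le16\pi(T_*-t)$. For $t=0$ this is the lower bound in
\eqref{eq:two}.
\end{proof}

\appendix
\section{Local well-posedness}\label{app}

The solution may vanish, so the diffusion can degenerate. We only use that
it is nonnegative, following the energy method of Ole\u\i nik for
degenerate parabolic equations \cite{OR}.

\begin{prop}\label{prop:lwp}
Let $\fin\in\mathscr S(\Omega\times\R^3)$ be nonnegative. Then
\eqref{eq:main} has a unique smooth solution on a time interval of length
$c\,(1+\|\fin\|_{10,8})^{-2}$. Consequently there is a unique maximal
smooth solution, and if its lifespan $T_*$ is finite, then
$\|f(t)\|_{10,8}\to\infty$ as $t\uparrow T_*$.
\end{prop}

\begin{proof}
Constants may depend on the indices $k$ and $m$. For $k\ge10$ we write
$k'=\max(10,k-1)$.

\smallskip\noindent\emph{Step 1: coefficients.}
Let $\|\Phi\|_{Y^k}=\sup_{v_0}\|\Phi\|_{H^k(\Omega\times(v_0+B_1))}$. In
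dimension six, $H^4\subset L^\infty$. Summing over a covering by sets
$\Omega\times(v_0+B_1)$, we obtain
\begin{equation}\label{eq:prod}
\|\partial^\beta\Phi\,\partial^\delta\varphi\|_{0,m}
\le C\|\Phi\|_{Y^i}\|\varphi\|_{j,m}
\end{equation}
whenever $|\beta|\le i$, $|\delta|\le j$, and either $|\beta|+4\le i$ or
$|\delta|+4\le j$.

The kernels of $\A$ and $\bm b$ belong to $L^1+L^\infty$, so these
operators map $L^1_v\cap L^2_v$ into $L^2(v_0+B_1)$, uniformly in $v_0$.
If $U_g$ is the potential generated by $g$, then
$\|\nabla U_g\|_{L^2}\le C\|\int g\dd v\|_{L^{6/5}}\le C\|g\|_{0,8}$. All
these maps commute with derivatives, so
\begin{equation}\label{eq:coef}
\|\A[g]\|_{Y^k}+\|\bm b[g]\|_{Y^k}+\|\nabla U_g\|_{Y^k}\le C\|g\|_{k,8},
\qquad k\ge0 .
\end{equation}
For $g\in C([0,T];\mathscr S)$ define
$$
\mathsf A=\A[g^2]\ge0,\qquad
\mathsf B=\nabla U_g+\bm b[g^2]-2g\,\bm b[g],\qquad\mathsf c=8\pi g^2,
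$$
and let $\Gamma_k$ be the sum of their $Y^k$-norms. By \eqref{eq:prod},
\eqref{eq:coef} and the Leibniz rule,
\begin{equation}\label{eq:Gamma}
\Gamma_k\le C\,(1+\|g\|_{k',8})\,\|g\|_{k,8},\qquad k\ge10 .
\end{equation}

\smallskip\noindent\emph{Step 2: linear estimates.}
Consider the equation
\begin{equation}\label{eq:lin}
\partial_t\varphi+v\cdot\nabla_x\varphi=\mathsf A:\nabla_v^2\varphi
+\mathsf B\cdot\nabla_v\varphi+\mathsf c\,\varphi+F .
\end{equation}
By \eqref{eq:nondiv}, system \eqref{eq:main} is the case $\varphi=g=f$ and
$F=0$. Put
$\mathcal D(\varphi)=\iint\mu^{2m}\mathsf A\nabla_v\varphi\cdot\nabla_v\varphi$.
We have $|v\cdot\nabla_x\mu|\le\mu$, and the coefficients are bounded in
$C^2$ by $C\Gamma_{10}$. Integration by parts gives
\begin{equation}\label{eq:L2}
\ddt\|\varphi\|_{0,m}^2+2\mathcal D(\varphi)\le
C(1+\Gamma_{10})\|\varphi\|_{0,m}^2+2\iint\mu^{2m}\varphi F .
\end{equation}

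Let now $F=0$ and $k\ge10$. We apply \eqref{eq:L2} to
$\partial^\alpha\varphi$ for $|\alpha|\le k$, the source being the sum of
the commutators. The commutator with $v\cdot\nabla_x$ has order $k$ and
constant coefficients. The only terms of order $k+1$ are
$\partial^\beta\mathsf A:S$, with $|\beta|=1$ and
$S=\nabla_v^2\partial^{\alpha-\beta}\varphi$. They satisfy Ole\u\i nik's
inequality
$$
|\partial^\beta\mathsf A:S|^2\le
C\,\|\nabla_{x,v}^2\mathsf A\|_{L^\infty}\operatorname{tr}(S\mathsf AS).
$$
To check it, diagonalize $S$ at the given point and apply the inequality
$|\nabla\phi|^2\le2\phi\|\nabla^2\phi\|_{L^\infty}$ to
$\phi=\mathsf A\xi\cdot\xi\ge0$, for each eigenvector $\xi$. Since
$$
\iint\mu^{2m}\operatorname{tr}(S\mathsf AS)
=\sum_{i=1}^3\mathcal D(\partial_{v_i}\partial^{\alpha-\beta}\varphi),
$$
Young's inequality absorbs these terms in
$\sum_{|\alpha|\le k}\mathcal D(\partial^\alpha\varphi)$, at the cost of
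$C\Gamma_{10}\|\varphi\|_{k,m}^2$.

Every other term has the form $\partial^\beta\Phi\,\partial^\delta\varphi$,
where $\Phi$ is a coefficient, $|\beta|,|\delta|\le k$ and
$|\beta|+|\delta|\le k+2$. Then $\min(|\beta|,|\delta|)+4\le k'$, and
\eqref{eq:prod} applies. Altogether,
\begin{equation}\label{eq:tame}
\ddt\|\varphi\|_{k,m}^2\le C(1+\Gamma_{k'})\|\varphi\|_{k,m}^2
+C\,\Gamma_k\|\varphi\|_{k',m}\|\varphi\|_{k,m}.
\end{equation}
These estimates remain valid, uniformly in $\e\in(0,1)$, if one adds
$\e\Delta_{x,v}\varphi$ to the right side of \eqref{eq:lin} and replaces
$v$ by $v\chi(\e v)$ in the transport term. The modified equation is
uniformly parabolic with bounded smooth coefficients. Letting $\e\to0$, we
find that \eqref{eq:lin} with $F=0$ and Schwartz data has a solution in
$C^1([0,T];\mathscr S)$.

\smallskip\noindent\emph{Step 3: iteration.}
Let $f^0=\fin$, and let $f^{n+1}$ solve \eqref{eq:lin} with $g=f^n$, $F=0$
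and datum $\fin$. Put $L=\|\fin\|_{10,8}$. By \eqref{eq:Gamma} and
\eqref{eq:tame} with $(k,m)=(10,8)$, the bound $\|f^n\|_{10,8}\le2L$
propagates in $n$ on $[0,T]$ if $T=c(1+L)^{-2}$. Then \eqref{eq:tame}
bounds $f^n$ in every $H^{10}_m$ on $[0,T]$, uniformly in $n$. For
$k\ge11$ and $m\ge8$, once such bounds are known at order $k-1$, it gives
$$
\ddt\|f^{n+1}\|_{k,m}^2\le C\big(\|f^{n+1}\|_{k,m}^2+\|f^n\|_{k,m}^2\big)
$$
with $C$ independent of $n$. So, by induction on $k$, the sequence is
bounded in every $H^k_m$ on the same interval.

The difference $f^{n+1}-f^n$ solves \eqref{eq:lin} with $g=f^n$. Its source
$F$ consists of differences of coefficients multiplied by derivatives of
$f^n$ of order at most two. By \eqref{eq:coef} with $k=0$ and
\eqref{eq:prod} with $i=0$, we have
$\|F\|_{0,8}\le C(L)\|f^n-f^{n-1}\|_{0,8}$. Hence \eqref{eq:L2} yields
$$
\|(f^{n+1}-f^n)(t)\|_{0,8}^2\le
C(L)\int_0^t\|(f^n-f^{n-1})(s)\|_{0,8}^2\dd s .
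$$
The sequence thus converges in $C([0,T];H^0_8)$ and, by interpolation, in
$C([0,T];\mathscr S)$. The limit solves \eqref{eq:main}, so it belongs to
$C^1([0,T];\mathscr S)$. It is nonnegative by the maximum principle for
\eqref{eq:lin}. The same estimate on differences gives uniqueness. The last
assertion follows by restarting the solution at times close to $T_*$.
\end{proof}

\end{document}
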